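\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\title{Optimal initial conditions for multiplicative\\
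stochastic heat equations on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the initial conditions from which the parabolic Anderson model on
$\R^3$ and the multiplicative stochastic heat equation on $\R$ can be constructed
by mollification and renormalisation. Consider a distribution of finite order whose
growth allows one to solve the heat equation up to time $T$. We show that the
renormalised solutions converge on $(0,T)$ if and only if this distribution is
locally in $H^{-2}$, respectively $H^{-1}$, with local norms growing at most like
$\exp((\frac1{4T}+o(1))|x|^2)$. The construction of Hairer and Labb\'e required
regularity above $-\frac12$ and exponential growth. The main tool is a Poincar\'e
inequality for the noise conditioned on a convex set.
\end{abstract}

\tableofcontents

\section{Introduction}

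This article is about the initial conditions that can be prescribed for the equation
\begin{equation}\tag{E}\label{e:E}
\partial_t u=\Delta u+u\cdot\xi\;,\qquad u(0,\cdot)=u_0\;,
\end{equation}
posed on $\R^d$. We treat two cases together. In the parabolic Anderson model (PAM),
$d=3$ and $\xi$ is a time-independent white noise. In the stochastic heat equation
(SHE), $d=1$ and $\xi$ is a space-time white noise.

Both equations have to be renormalised. Let $\rho$ be smooth, even in space, of
integral one and supported in the unit ball; for (PAM) it depends on space only. Let
$\rho_\eps$ be its parabolic rescaling at scale $\eps\in(0,1]$, put
$\xi_\eps=\rho_\eps*\xi$, and consider
\begin{equation}\tag{E$_\eps$}\label{e:Eeps}
\partial_t u_\eps=\Delta u_\eps+V_\eps u_\eps\;,\qquad V_\eps=\xi_\eps-C_\eps\;,
\qquad u_\eps(0,\cdot)=u_0\;.
\end{equation}
Building on \cite{Hai14,HP15}, Hairer and Labb\'e \cite[Thm~1.1]{HL18} found constants
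$C_\eps$ for which $u_\eps$ converges in probability, locally uniformly on
$(0,\infty)\times\R^d$, whenever $u_0$ lies in an exponentially weighted Besov space
$B^\eta_{p,\infty}$ with $\eta>-\frac12$ and $p\in[1,\infty)$. For the right choice of
the finite part of $C_\eps$, the limit does not depend on $\rho$ and, for (SHE), it is
the It\^o solution. We use these constants throughout.

The threshold $-\frac12$ comes from pairing $u_0$ with a solution kernel whose H\"older
regularity is just below $\frac12$. It is also present in later pathwise constructions.
Ferdinand, Mackowiak and Minguella \cite{FMM26} cover a large family of spatial noises,
and their assumption reduces to $\eta>-\frac12$ for (PAM). More is known about the It\^o
solution of (SHE). Chen and Dalang \cite{CD15} construct it from any measure with
sub-Gaussian growth, and show that one cannot start from the derivative of a Dirac mass.
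Alberts, Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{AJRS22} prove that, for
positive measures, its explosion time is that of the heat equation. On the circle,
Andersson, Jentzen and Kurniawan \cite{AJK15} solve the It\^o equation in $H^s$ for
$s>-1$, and rule out square integrable solutions for data outside $H^{-1}$. These three
works rest on the It\^o isometry, which is available neither for (PAM) nor for
\eqref{e:Eeps}.

To guess the correct condition, look at the first Picard iterate
$\int_0^tP_{t-s}(\xi\,P_su_0)\,ds$, where $P$ is the heat semigroup. For it to have
finite variance, $(s,x)\mapsto P_su_0(x)$ should be locally square integrable in the case
of (SHE), and $\int_0^1P_su_0\,ds$ should be locally square integrable in the case of
(PAM). This means that $u_0\in H^{-\sigma}_{\rm loc}$, where
\[
\sigma:=\frac{d+1}2=\begin{cases}2&\text{for (PAM),}\\ 1&\text{for (SHE).}\end{cases}
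\]
We show that this guess is exactly right. The difficulty is that the gain over
$-\frac12$ is a stochastic cancellation, which is seen on second moments, whereas the
pathwise theory gives no moment bounds for the solution.

We get around this as follows. First, we periodise the noise and condition it on the
event that the solution kernel satisfies an upper bound for short times. By the
Feynman--Kac formula this event is \emph{convex}, so the conditioned noise still satisfies
the Gaussian Poincar\'e inequality. This controls the fluctuations of the solution.
Second, the event is translation invariant, so the averaged propagator is a Fourier
multiplier. The semigroup property bounds its symbol by a \emph{square} of the quantity
that we want to estimate, and this closes the argument. Third, we return to the whole
space with the help of the maximum principle and of Gaussian bounds with the sharp
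constant. Finally, when $u_0$ fails the condition, we construct a bounded Cameron--Martin
shift that changes the solution by a diverging amount.

Several of these tools have a history. The Poincar\'e inequality is used to bound models
in \cite{LOTT24,HS24}, and it is combined with an analysis of the averaged resolvent of
the lattice Anderson model in \cite{BDH25}. Its validity on convex sets is due to Brascamp
and Lieb \cite{BL76}. Lower bounds on fluctuations through small perturbations of the law
are developed in \cite{Cha19}.

To state the result, fix a smooth $\chi:\R^d\to[0,1]$ supported in $[-1,1]^d$ whose
translates $\chi_k=\chi(\cdot-k)$, $k\in\Z^d$, sum to one. For $M\ge0$ and
$T\in(0,\infty]$, let $\cX^M_T$ be the Fr\'echet space of distributions $f$ on $\R^d$ such that
\[
\tn{f}_{M,A}:=\sup_{k\in\Z^d}e^{-A|k|^2}\|\chi_kf\|_{H^{-M}}<\infty
\qquad\text{for every }A>\frac1{4T}\;.
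\]
The union of these spaces over $M$ contains all tempered distributions. It is the natural
class of distributions of finite order for the heat equation on $(0,T)$. If $K_\eps$ is the
fundamental solution of \eqref{e:Eeps}, the solution starting from such a distribution is
\begin{equation}\label{e:series}
u_\eps(t,x)=\sum_{k\in\Z^d}\sca{\chi_ku_0,K_\eps(t,x;0,\cdot)}\;.
\end{equation}
We will see that this series converges almost surely, locally uniformly on
$(0,T)\times\R^d$. Our main result is the following dichotomy.

\begin{theorem}\label{th:main}
Consider (PAM) or (SHE). Let $T\in(0,\infty]$ and let $u_0\in\cX^M_T$ for some $M\geq0$.
\begin{enumerate}
\item If $u_0\in\cX^\sigma_T$, then $u_\eps$ converges in probability, locally uniformly on
$(0,T)\times\R^d$, to a limit $u$. The map $u_0\mapsto u$ is continuous on $\cX^\sigma_T$
for this mode of convergence. The limit does not depend on $\rho$ and, for (SHE), it solves
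the mild It\^o equation.
\item If $u_0\notin\cX^\sigma_T$, then there are $\eps_n\to0$ and times $t_n$ in a compact
subset of $(0,T)$ such that $|u_{\eps_n}(t_n,0)|\to\infty$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
By the Besov embeddings, convergence holds for every element of an exponentially weighted
space $B^\eta_{p,\infty}$, $p\in[1,\infty]$, if and only if
\[
\eta>-\sigma+d\Big(\frac1p-\frac12\Big)_+\;.
\]
For $p=1$ this is $\eta>-\frac12$. Hence Theorem~\ref{th:main} covers all the data of
\cite{HL18}, and it proves the sharpness for $p=1$ that is argued heuristically in
\cite[Rem.~1.5]{HL18}. For every $p>1$ the threshold is strictly lower. In H\"older spaces
it is $-2$ for (PAM) and $-1$ for (SHE).
\end{remark}

\begin{remark}
Our null sets depend on $u_0$, and the continuity in $u_0$ holds in probability. We do not
claim the pathwise continuity that \cite{HL18} provides on smaller spaces. By conditioning,
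$u_0$ may be random provided that it is independent of $\xi$. For example, both equations can
be started from an independent spatial white noise. Neither can be started from a derivative
of a Dirac mass.
\end{remark}

\begin{remark}
Since $\sigma>d/2$, a positive measure belongs to $\cX^\sigma_T$ if and only if it integrates
$e^{-|x|^2/4t}$ for all $t<T$. When this fails, the lower bound \eqref{e:lower} shows that
\eqref{e:series} is almost surely infinite for some $t<T$. So the lifetime is that of the heat
equation. For the It\^o solution of (SHE) this was proved in \cite{AJRS22}.
\end{remark}

Section~\ref{sec:kernel} recalls what we need from the pathwise theory and derives bounds on
the solution kernel. Section~\ref{sec:torus} contains the key estimate, on the torus, and
Section~\ref{sec:whole} transfers it to $\R^d$. The shifts are constructed in
Section~\ref{sec:shift}. Theorem~\ref{th:main} is proved in Section~\ref{sec:final}.

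\subsection{Notations}

We write $\sca{x}=(1+|x|^2)^{1/2}$, $Q_a=[-a,a]^d$ and $f_k=\chi_kf$. The symbol $P_t$ denotes
both the heat kernel $(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and the heat semigroup, and
$G_t(x)=t^{-d/2}e^{-|x|/\sqrt t}$. We set $q=2/\sigma$, so that $q=1$ for (PAM) and $q=2$ for
(SHE), and we let $q'$ be the conjugate exponent.

We fix a time horizon $\bar T\ge1$, a time $t_0\in(0,\bar T)$ and an even integer $N\ge0$.
Constants, including those implicit in $\lesssim$, may depend on these and on $\rho$. They
never depend on $\eps$, on the noise, or on the parameters $\tau,R,k$ below. The constant
$\tau_0>0$ is taken sufficiently small and $R_0$ sufficiently large.

Let $\T=(\R/L\Z)^d$, where $L\ge20$ is a constant fixed in the proof of
Proposition~\ref{p:flat}. A distribution supported in a translate of $Q_8$ is identified with
its periodisation; its Sobolev norms on $\R^d$ and on $\T$ are equivalent. Fourier variables
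on $\T$ are denoted by $\zeta$. For $\iota\in(0,1]$ we use the norms
\[
\|g\|_{n,\iota}=\|(1-\iota^2\Delta)^{n/2}g\|_{L^2(\T)}\;,\quad
[f]_{n,\iota}=\|(1-\Delta)^{-\sigma/2}f\|_{-n,\iota}\;,\quad
\|g\|_{C^n_\iota}=\sum_{|\alpha|\le n}\iota^{|\alpha|}\|\partial_x^\alpha g\|_\infty\;,
\]
and we write $H^n_\iota$ for $H^n(\T)$ with the first of them. Note that
$[f]_{0,\iota}=\|f\|_{H^{-\sigma}}$. The case $N=0$ suffices for the first part of
Theorem~\ref{th:main}.

\section{Bounds on the solution kernel}\label{sec:kernel}

For a smooth potential $V$ with sublinear growth in space, the fundamental solution of
$\partial_t-\Delta-V$ is
\begin{equation}\label{e:FK}
K^V(t,x;s,y)=P_{t-s}(x-y)\,\mathrm{E}\exp\Big(\int_s^tV(r,B_r)\,dr\Big)\;,
\end{equation}
where $B$ is the bridge from $(s,y)$ to $(t,x)$ of the Brownian motion with generator $\Delta$.
Let $U^V_{t,s}$ be the operator with this kernel. We omit $V$ when it is clear from the context.

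For $k\in\Z^d$, let $\xi^k$ be the $L$-periodic extension in space of the restriction of $\xi$
to $k+[-L/2,L/2)^d$, and set $V^k_\eps=\rho_\eps*\xi^k-C_\eps$. This potential agrees with
$V_\eps$ on $k+Q_9$. Its law is translation invariant and does not depend on $k$.

\subsection{Comparison with the heat kernel at small scales}

Apart from the convergence theorem quoted in the introduction, which we only apply to
$u_0\in C_c^\infty$, we use the following three facts from \cite{HL18,HP15}. Regularity
structures play no role after this subsection. Let $B^\alpha_{p}(\ell)$ be the space of $g$
such that $e^{-\ell\sca{x}}g\in B^\alpha_{p,\infty}(\R^d)$.

\begin{enumerate}
\item[(F1)] One has $C_\eps=c_\eps+c^{(1)}_\eps$ with $c_\eps=c\,\eps^{-1}+O(1)$ and
$c_\eps^{(1)}=c'\log\eps+O(1)$, see \cite[Sec.~1]{HL18}. We disregard the additional finite
shift of $C_\eps$, which only multiplies $u_\eps$ by a fixed exponential in $t$.

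\item[(F2)] The renormalised model $Z_\eps$ is stationary. Its restriction to a unit box depends
only on the noise within a bounded distance of that box. Its norm on the box has moments of all
orders, uniformly in $\eps\in(0,1]$. See \cite[Thm~4.5]{HP15} and its proof, and
\cite[Thm~5.3]{HL18}.

\item[(F3)] For $\beta\in[0,1]$, let $Z^\beta_\eps$ be the model obtained from $Z_\eps$ by
multiplying the realisation of each symbol with $n$ noises by $\beta^n$. Let $\vartheta$ be its
distance to the deterministic model $Z^0$ in the polynomially weighted norm of
\cite[Sec.~3]{HL18}, and let $W=\beta\xi_\eps-\beta^2c_\eps-\beta^4c_\eps^{(1)}$. If
$\vartheta\le1$, then for all $p\in[1,\infty)$ and $\ell\in\R$,
\begin{equation}\label{e:HL}
\|(U^W_{t,s}-P_{t-s})g\|_{B^{3/8}_p(\ell+2)}\le C_{p,\ell}\,\vartheta\,
\|g\|_{B^{-3/8}_p(\ell)}\;,\qquad s,t\in[0,5]\;,\quad \tfrac15\le t-s\le1\;.
\end{equation}
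\end{enumerate}

The bound \eqref{e:HL} is the local Lipschitz continuity of the solution map,
\cite[Lem.~4.6, Lem.~5.1, Thm~5.2]{HL18}, read on the component of the solution along the
symbol $\one$. Indeed, at positive times the norm used there controls this component in weighted
$B^{1/2-\kappa}_{p,\infty}$, with $\kappa$ as small as we like. The potential $W$ is identified by
the computation in the proof of \cite[Thm~5.3]{HL18}, in which $c_\eps$ and $c_\eps^{(1)}$ come from
symbols with two and four noises. These statements are deterministic, so they also apply to
periodic noises.

\begin{definition}
A potential $V$ is \emph{$\tau$-flat} if
\begin{equation}\label{e:flat}
|K^V(t,x;s,y)-P_{t-s}(x-y)|\le(t-s)^{1/8}G_{t-s}(x-y)
\end{equation}
whenever $0\le s<t\le\bar T$, $t-s\le\tau$, $x\in\R^d$ and $|y|\le1/(t-s)$.
\end{definition}

If $V$ is $L$-periodic and $\tau\le\tau_0$, the restriction on $y$ can be dropped. Related
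short-time comparisons, in other norms, appear in \cite{BDM22,FMM26}.

\begin{proposition}\label{p:flat}
For every $n\geq1$ there is $C_n$ such that, for all $\eps,\tau\in(0,1]$ and $k\in\Z^d$, each of
$V_\eps$ and $V_\eps^k$ is $\tau$-flat with probability at least $1-C_n\tau^n$.
\end{proposition}

\begin{proof}
Let $r\in(0,1]$ and $\beta=\sqrt r$. The rescaled potential $V'(t,x)=r^2V_\eps(r^2t,rx)$ has the law
of $\beta\xi_{\eps/r}-r^2C_\eps$. We claim that there is a random variable $X$, with all moments
bounded uniformly in $\eps$ and $r$, such that on $\{\beta X\le1\}$
\begin{equation}\label{e:unit}
|K^{V'}(t,x;s,y)-P_{t-s}(x-y)|\le\beta Xe^{-|x-y|}
\end{equation}
for $s\in[0,1]$, $t-s\in[1,4]$, $y\in Q_1$ and $x\in\R^d$.

Suppose first that $\eps\le r$. By (F1),
$r^2C_\eps=\beta^2c_{\eps/r}+\beta^4c^{(1)}_{\eps/r}+O(r)$, and the last term multiplies the kernel
by $1+O(r)$. The model $Z^\beta_{\eps/r}$ is polynomial in $\beta$. Summing a high moment from (F2)
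against the weight therefore gives $\vartheta\le\beta X'$, where $X'$ has bounded moments. Split
$[s,t]$ into five equal intervals and apply \eqref{e:HL} successively with $p=1,\frac43,2,4,16$,
starting from $\delta_y\in B_1^{-3/8}(-11)$. This is possible because $B^{3/8}_p(\ell)$ embeds into
$B^{-3/8}_{\tilde p}(\ell)$ when $0\le\frac1p-\frac1{\tilde p}\le\frac14$. Since
$B^{3/8}_{16,\infty}\subset L^\infty$, a telescoping sum yields \eqref{e:unit}.

If $\eps>r$, then $r^2|C_\eps|\lesssim r$, and $\xi_{\eps/r}$ and its derivatives have bounded
variances. Hence $|V'(t,x)|\le\beta X'\sca{x}^{1/2}$ on $[0,5]\times\R^d$, where $X'$ has bounded
moments, and \eqref{e:unit} follows from \eqref{e:FK}.

Both arguments apply to $V^k_\eps$. Indeed, the rescaled period $L/r$ is at least $L$, and we fix $L$
so large that periodisation does not change the law of the model on a unit box.

Now take $r$ dyadic and $t-s\in[r^2,4r^2]$. The admissible points $(s,y)$ are covered by
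$O(r^{-2-3d})$ parabolic boxes of size $r$. By stationarity and \eqref{e:unit}, the bound
\eqref{e:flat} fails on a given box with probability at most $\PP(X>2^{-d}r^{-1/4})$. This decays
faster than any power of $r$, and it remains to sum over the boxes and over $r\le\sqrt\tau$.
\end{proof}

\subsection{Gaussian bounds}

Set $\nu_0=2-\frac1{256}$. As in the method of Davies \cite{Dav87}, we express the upper bound with
exponential tilts.

\begin{proposition}\label{p:gauss}
Let $R\ge R_0$ and let $V$ be $R^{-2}$-flat. For $0\le s<t\le\bar T$ and $x,y,\lambda\in\R^d$,
\begin{equation}\label{e:upper}
K(t,x;s,y)\le\frac{\exp\big((t-s)|\lambda|^2-\lambda\cdot(x-y)
+C(R+|x|+|y|+|\lambda|)^{\nu_0}\big)}{(\sqrt{t-s}+|x-y|)^{d}}\;.
\end{equation}
If moreover $t\ge t_0$, then
\begin{equation}\label{e:lower}
K(t,x;0,y)\ge\exp\Big(-\frac{|x-y|^2}{4t}-C(R+|x|+|y|)^{\nu_0}\Big)\;.
\end{equation}
\end{proposition}

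\begin{proof}
By increasing $R$ we may assume that $|x|+|y|+|\lambda|\le R$, with $\lambda=0$ for the lower bound.

\smallskip\noindent\textit{Step 1: upper bound.}
If $t-s\le1/(4R^2)$, then $|\lambda|\le1/(2\sqrt{t-s})$ and \eqref{e:upper} follows from
\eqref{e:flat}. Otherwise, let $\bar K_\delta=P_\delta+\delta^{1/8}G_\delta$. For
$|\lambda'|\le1/(2\sqrt\delta)$, the function $e^{\lambda'\cdot z}\bar K_\delta(z)$ is bounded by
$C\delta^{-d/2}$, and its integral is at most $e^{\delta|\lambda'|^2}(1+C\delta^{1/8})$. Therefore
\begin{equation}\label{e:conv}
\bar K_\delta^{*n}(z)\lesssim\delta^{-d/2}
\exp\big(n\delta|\lambda'|^2-\lambda'\cdot z+Cn\delta^{1/8}\big)\;,\qquad n\ge1\;.
\end{equation}
Put $n_j=2^j\lceil4R^2(t-s)\rceil$ and $\delta_j=(t-s)/n_j$, so that
$4R^2\le1/\delta_0\le8R^2$. In \eqref{e:FK}, let $J$ be the first $j\ge0$ such that
$|B_{s+i\delta_j}|\le1/\delta_j$ for all $0\le i\le n_j$. It is finite since $B$ is bounded.

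By the Markov property and \eqref{e:flat}, the contribution of $\{J=0\}$ to $K$ is at most
$\bar K_{\delta_0}^{*n_0}(x-y)$. This is of the required order by \eqref{e:conv}, because
$n_0\delta_0^{1/8}\lesssim R^{7/4}$. If $J=j\ge1$, then one of the points $B_{s+i\delta_j}$ with
$0<i<n_j$ has norm larger than $1/(2\delta_j)$. The contribution of this event is thus at most
\[
\sum_{0<i<n_j}\int_{|z|>1/(2\delta_j)}\bar K_{\delta_j}^{*(n_j-i)}(x-z)\,
\bar K_{\delta_j}^{*i}(z-y)\,dz
\le\exp\Big(\frac C{\delta_j}-\frac18\delta_j^{-3/2}\Big)\;.
\]
Here we used $|x-z|\ge1/(4\delta_j)$ and \eqref{e:conv} with $|\lambda'|=1/(2\sqrt{\delta_j})$ for
the first factor, and we integrated the second. The sum over $j\ge1$ is at most $e^{-R^3}$, which is
smaller than the right-hand side of \eqref{e:upper}.

\smallskip\noindent\textit{Step 2: lower bound.}
Let $n=\lceil tR^2\rceil$, $\delta=t/n$ and $a=(\frac12\delta\log R)^{1/2}$. For $|z|\le a$ we have
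$\delta^{1/8}G_\delta(z)\lesssim R^{-1/8}P_\delta(z)$. A chain that starts at $y$ and makes $n$ steps
of length at most $a$ stays in the ball of radius $1/\delta$. Hence
\[
K(t,x;0,y)\ge(1-CR^{-1/8})^nP_t(x-y)\,
\mathrm{P}\big(|B_{i\delta}-B_{(i-1)\delta}|\le a\text{ for }1\le i\le n\big)\;.
\]
The increments have the joint law of $\frac{x-y}n+X_i-\frac1n\sum_jX_j$, where the $X_i$ are
independent with density $P_\delta$. As $|x-y|/n\le a/2$, the probability is at least
$\mathrm{P}(|X_1|\le a/4)^n\ge(1-CR^{-1/256})^n$. This gives \eqref{e:lower}.
\end{proof}

\subsection{Local solutions}

In this subsection $V$ is smooth, $L$-periodic and $\tau$-flat with $\tau\le\tau_0$. A
\emph{backward solution} on a closed cylinder is a continuous function $v$ that satisfies
$(\partial_s+\Delta+V)v=0$ away from the terminal time and the lateral boundary. All cubes may be
translated. By time reversal, the next lemma also holds for forward solutions.

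\begin{lemma}\label{l:local}
Let $v$ be a backward solution on $[s,t]\times Q_a$, where $1\le a\le8$, $[s,t]\subset[0,\bar T]$ and
$0<t-s\le\tau$. Then
\begin{equation}\label{e:onestep}
\big|v(s,y)-U^*_{t,s}[\one_{Q_a}v(t)](y)\big|\lesssim
\|v\|_\infty\exp\Big(-\frac r{2\sqrt{t-s}}\Big)\;,\qquad y\in Q_{a-r}\;,
\end{equation}
where $U^*_{t,s}$ is the adjoint on $\T$. Moreover, for $y,y'\in Q_{a-1}$ and $s'\in[s,t]$,
\begin{equation}\label{e:holder}
|v(s,y)-v(s',y')|\lesssim\|v\|_\infty\Big(\frac{|y-y'|+\sqrt{s'-s}}{t-s}\Big)^{1/8}\;.
\end{equation}
\end{lemma}

\begin{proof}
Assume that $\|v\|_\infty=1$. As a function of $(s,y)$, the difference in \eqref{e:onestep} solves the
backward equation, is bounded by a constant, and vanishes at time $t$ in the interior of $Q_a$. The
function $b(s,y)=\int_{\R^d\setminus Q_a}K(t,x;s,y)\,dx$ is a positive solution of the same equation.
By \eqref{e:flat}, it is at least $\frac12-C\tau^{1/8}\geq\frac14$ on the lateral boundary. The maximum
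principle bounds the difference by $Cb$, and \eqref{e:onestep} follows from \eqref{e:flat}.

For \eqref{e:holder}, we may assume that $\delta:=|y-y'|+\sqrt{s'-s}\le t-s$. Let
$g=\one_{Q_a}v(s+\delta)$. By \eqref{e:onestep} and \eqref{e:flat}, the two values of $v$ are within
$C\delta^{1/8}$ of $P_\delta g(y)$ and $P_{s+\delta-s'}g(y')$ respectively. These two numbers differ by
$O(\sqrt\delta)$.
\end{proof}

The next lemma reduces the pairing of a distribution with an arbitrary local solution to an estimate on
the torus.

\begin{lemma}\label{l:expand}
Let $f$ be a distribution supported in $Q_a$ with $a\le6$, and let $v$ be a backward solution on
$[0,\tau]\times Q_{a+2}$. Put $s_j=2^{-j}\tau$. For every $n\ge1$,
\[
|\sca{f,v(0)}|\le C_n\|v\|_\infty\sum_{j\ge0}2^{-nj}\|U_{s_j,0}f\|_{L^2(\T)}\;.
\]
\end{lemma}

\begin{proof}
Let $a_j=a+1+2^{-j/4}$. Define backward solutions $v_j$ on $[0,s_j]\times Q_{a_j}$ by $v_0=v$ and
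\[
g_j=\one_{Q_{a_j}}v_j(s_j)\;,\qquad v_{j+1}(s)=v_j(s)-U^*_{s_j,s}g_j\;.
\]
By \eqref{e:onestep}, $\|v_{j+1}\|_\infty\le C\exp(-c2^{j/4})\|v_j\|_\infty$. Hence
$\|v_j\|_\infty\le C_n2^{-nj}\|v\|_\infty$ for every $n$. We have
\[
\sca{f,v(0)}=\sum_{i<j}\sca{U_{s_i,0}f,g_i}+\sca{f,v_j(0)}\;.
\]
By interior regularity, the derivatives of order $l$ of $v_j(0)$ on $Q_{a+1/2}$ are bounded by
$C(V,l)s_j^{-l/2}\|v_j\|_\infty$. The last term therefore tends to $0$ as $j\to\infty$.
\end{proof}

\section{The equation on the torus}\label{sec:torus}

Fix $\eps\in(0,1]$ and $\tau\le\tau_0$, and set $\iota=\eps\wedge\tau$. Let $\cH$ be the Cameron--Martin
space of the periodic noise, namely $L^2(\T)$ for (PAM) and $L^2(\R\times\T)$ for (SHE). For $h\in\cH$ we
write $h_\eps=\rho_\eps*h$.

\subsection{Conditioning on a convex set}

Let $\cE=C([0,1],C^{N+2}(\T))$, restricted to time-independent functions in the case of (PAM). Let $\cA$
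be the set of $V\in\cE$ such that
\begin{align}
K^V(t,x;s,y)&\le2G_{t-s}(x-y)\qquad\text{for }0\le s<t\le\tau\text{ and }x,y\in\R^d\;,
\tag{A-1}\label{A1}\\
\sup_{t\in[0,1]}\|V(t)\|_{C^{N+2}_\iota}&\le\iota^{-7/4}\;.\tag{A-2}\label{A2}
\end{align}
By \eqref{e:FK}, $K^V(t,x;s,y)$ is a continuous convex function of $V$. Hence $\cA$ is closed and convex.
It is also invariant under spatial translations. We claim that for every $n$,
\begin{equation}\label{e:PA}
\PP(V^k_\eps\notin\cA)\le C_n\tau^n\;.
\end{equation}
Indeed, \eqref{A1} follows from $\tau$-flatness since $P_t\le G_t$. For \eqref{A2}, note that on each of
$O(\eps^{-3})$ parabolic boxes of size $\eps$, the field $\eps^{3/2}\rho_\eps*\xi^k$ is a rescaled copy of
a fixed smooth Gaussian field. Therefore $\eps^{13/8}\sup_t\|V^k_\eps(t)\|_{C^{N+2}_\eps}$ has bounded
moments of all orders. This variable exceeds $\tau^{-1/8}$ whenever \eqref{A2} fails, which proves
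\eqref{e:PA}.

In particular $\cA$ has probability at least $\frac12$. Let $\mu$ be the law of $V^k_\eps$ conditioned on
$\cA$.

\begin{lemma}\label{l:poinc}
Let $F:\cE\to\R$ be of class $C^1$, with $|F(V)|+\|DF(V)\|\le C_Fe^{C_F\|V\|_\cE}$ for some $C_F$. If
$(e_i)$ is an orthonormal basis of $\cH$, then
\[
\operatorname{Var}_\mu F\le\EE_\mu\sum_i\big(DF(V)[\rho_\eps*e_i]\big)^2\;.
\]
\end{lemma}

\begin{proof}
Write $V=-C_\eps+\sum_i\gamma_i\,\rho_\eps*e_i$ with independent standard Gaussians $\gamma_i$. The partial
sums $V_l$ converge almost surely in $\cE$. By \cite[Thm~4.1]{BL76}, a probability measure on $\R^l$ with a
log-concave density with respect to the standard Gaussian satisfies the Poincar\'e inequality with constant
one. Apply this to $F(V_l)$ and to the density proportional to $\exp(-n\operatorname{dist}(V_l,\cA))$. Then
let $l\to\infty$ and $n\to\infty$, in this order. Uniform integrability follows from
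$\EE e^{C\|V_l\|}\le\EE e^{C\|V\|}<\infty$, which holds for all $C$ by Jensen's inequality and Fernique's
theorem.
\end{proof}

\subsection{The derivative with respect to the noise}

In this subsection $V\in\cA$, $0\le s<t\le\tau$ and $n\in\{0,N\}$. All the bounds also hold for the adjoint
propagator, by time reversal. We first record that
\begin{equation}\label{e:smooth}
\begin{gathered}
\|U_{t,s}g\|_{-n,\iota}\lesssim\|g\|_{-n,\iota}\;,\qquad
\|U_{t,s}g\|_{L^2}\lesssim\Big(1+\frac{\iota^2}{t-s}\Big)^{n/2}\|g\|_{-n,\iota}\;,\\
\|U_{t,s}g\|_{C^n_\iota}\lesssim(t-s)^{-d/4}\|g\|_{L^2}\qquad\text{if }t-s\ge2\iota^2\;.
\end{gathered}
\end{equation}
Indeed, by \eqref{A2} the potential has $C^{N+2}$ norm at most one after parabolic rescaling by $\iota$. On
time intervals of length at most $\iota^2$, Duhamel's formula then shows that $U$ has the same smoothing
bounds as $P$ on the spaces $H^j_\iota$, $|j|\le N+1$, and $C^j_\iota$, $0\le j\le N$. On longer intervals
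we compose with the bounds $\|U_{t,s}\|_{L^2\to L^2}\lesssim1$ and
$\|U_{t,s}\|_{L^2\to L^\infty}\lesssim(t-s)^{-d/4}$, which follow from \eqref{A1}.

For the heat semigroup, Fourier series give $\|P_rf\|_{-n,\iota}\lesssim r^{-\sigma/2}[f]_{n,\iota}$ for
$r\le1$, as well as
\begin{equation}\label{e:heat}
\Big\|\int_0^rP_{r'}f\,dr'\Big\|_{-n,\iota}\lesssim[f]_{n,\iota}\ \text{ for (PAM),}\qquad
\int_0^1\|P_rf\|^2_{-n,\iota}\,dr\lesssim[f]^2_{n,\iota}\ \text{ for (SHE).}
\end{equation}
Given a path $g:(s,t)\to H^{-n}_\iota$, define $\cT_g:\cH\to H^{-n}_\iota$ by
\[
\cT_gh=\int_s^tU_{t,r}\big[h_\eps(r)g(r)\big]\,dr\;.
\]
When $g(r)=U_{r,s}f$, this is the derivative of $U_{t,s}f$ with respect to the noise.

\begin{lemma}\label{l:HS}
The Hilbert--Schmidt norm of $\cT_g$ satisfies
\begin{equation}\label{e:HS1}
\|\cT_g\|_{\HS}\lesssim\Big(\int_s^t\big((t-r)^{-d/4}\|g(r)\|_{-n,\iota}\big)^q\,dr\Big)^{1/q}\;.
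\end{equation}
If $g(r)=P_{r-s}f$, then
\begin{equation}\label{e:HS2}
\|\cT_g\|_{\HS}\lesssim(t-s)^{-d/4}[f]_{n,\iota}\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be smooth and supported in the unit ball of $\R^d$, and let
$\psi_\eps=\eps^{-d}\psi(\cdot/\eps)$. For $g\in H^{-n}_\iota$, put $g_z=\psi_\eps(\cdot-z)g$. We first show that
\begin{equation}\label{e:HS0}
\int_\T\|U_{t,r}g_z\|^2_{-n,\iota}\,dz\lesssim(t-r)^{-d/2}\|g\|^2_{-n,\iota}\;.
\end{equation}
By Plancherel's identity, Peetre's inequality and $\iota\le\eps$,
\[
\int_\T\|g_z\|^2_{-n,\iota}\,dz\lesssim
\sum_\zeta|\hat\psi(\eps\zeta)|^2\sca{\eps\zeta}^{2n}\,\|g\|^2_{-n,\iota}
\lesssim\eps^{-d}\|g\|^2_{-n,\iota}\;.
\]
With \eqref{e:smooth}, this proves \eqref{e:HS0} when $t-r\le2\eps^2$. Otherwise we use that $g_z$ is supported
in a ball of radius $\eps$. Inserting a smooth cutoff at that scale gives, for $\phi\in L^2$,
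\[
|\sca{U_{t,r}g_z,\phi}|\lesssim\eps^{d/2}\|g_z\|_{-n,\iota}\|U^*_{t,r}\phi\|_{C^n_\iota}
\lesssim\eps^{d/2}(t-r)^{-d/4}\|g_z\|_{-n,\iota}\|\phi\|_{L^2}\;,
\]
and \eqref{e:HS0} follows again.

For (PAM), take $\psi=\rho$. The left-hand side of \eqref{e:HS0} is the squared Hilbert--Schmidt norm of
$h\mapsto U_{t,r}[h_\eps g]$, so \eqref{e:HS1} is the triangle inequality. For (SHE), write
$h_\eps(r)=\int_{-1}^1\psi^a_\eps*h(r-\eps^2a)\,da$ with $\psi^a=\rho(a,\cdot)$. For each $a$, the squared
Hilbert--Schmidt norm of the corresponding operator is the integral over $r$ of the left-hand side of
\eqref{e:HS0}. This gives \eqref{e:HS1}.

We turn to \eqref{e:HS2}, and take $s=0$ to simplify the notation. By \eqref{e:HS1}, the times $r\ge t/2$
contribute $O(t^{-d/4}[f]_{n,\iota})$. For (SHE), so do the times $r\le t/2$, by \eqref{e:heat}. For (PAM) we
have $U_{t,r}=e^{(t-r)\cL}$ with $\cL=\Delta+V$, and the remaining part of $\cT_gh$ equals
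\begin{equation}\label{e:split}
e^{t\cL}\Big[h_\eps\int_0^{t/2}P_rf\,dr\Big]
+\int_0^{t/2}\big(e^{(3t/4-r)\cL}-e^{3t\cL/4}\big)\,e^{t\cL/4}\big[h_\eps P_rf\big]\,dr\;.
\end{equation}
The first term is controlled by \eqref{e:HS0} and \eqref{e:heat}. The operator $\cL$ is self-adjoint, and
$\cL\le C/\tau$ by \eqref{A1}. By the spectral theorem, the difference of exponentials in \eqref{e:split} has
norm $O(r/t)$ on $L^2$. The same bound holds on $H^{-n}_\iota$, because this difference commutes with
$(1-\iota^2\cL)^{n/2}:L^2\to H^{-n}_\iota$, which is an isomorphism with uniform bounds by \eqref{A2}. The second
term thus has Hilbert--Schmidt norm at most
$C\int_0^{t/2}(r/t)\,t^{-d/4}r^{-1}[f]_{n,\iota}\,dr$, as required.
\end{proof}

\subsection{The main estimate}

\begin{theorem}\label{th:key}
Uniformly over $\eps\in(0,1]$, $\tau\le\tau_0$, $0\le s<t\le\tau$ and $f\in H^{-N-\sigma}(\T)$,
\begin{equation}\label{e:key}
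\Big(\EE_\mu\|(U_{t,s}-P_{t-s})f\|^2_{-N,\iota}\Big)^{1/2}
\lesssim(t-s)^{\frac1{16}-\frac\sigma2}\,[f]_{N,\iota}\;.
\end{equation}
\end{theorem}

\begin{proof}
By density we may take $f$ smooth. Keep $\mu$ fixed, and let $\Theta$ be the smallest constant for which
\eqref{e:key} holds with both indices $n\in\{0,N\}$ in place of $N$, for both $U_{t,s}$ and $U^*_{t,s}$, and for
all $s,t,f$. It is finite. Indeed, Duhamel's formula and \eqref{A2} give
\[
\|(U_{t,s}-P_{t-s})f\|_{H^{-n}}\le C(\iota)\int_s^t(t-r)^{-\frac12}(r-s)^{\frac{1-\sigma}2}\,dr\,
\|f\|_{H^{-n-\sigma}}\;,
\]
and the integral is of order $(t-s)^{1-\sigma/2}$. Set $\bar\Theta=1+\tau^{1/16}\Theta$. We will show that
$\Theta\lesssim\bar\Theta$, which proves the theorem if $\tau_0$ is small enough. We only treat $U$, since the
argument for $U^*$ is identical.

\smallskip\noindent\textit{Step 1: fluctuations.}
Apply Lemma~\ref{l:poinc} to the coordinates of $U_{t,s}f$ in an orthonormal basis of $H^{-n}_\iota$, and sum. This
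gives
\[
\EE_\mu\|U_{t,s}f-\EE_\mu U_{t,s}f\|^2_{-n,\iota}\le\EE_\mu\|\cT_g\|^2_{\HS}\;,\qquad g(r)=U_{r,s}f\;.
\]
We use \eqref{e:HS2} for $P_{r-s}f$ and \eqref{e:HS1} for $g(r)-P_{r-s}f$. By Minkowski's inequality, which applies
since $q\le2$, the square root of the right-hand side is bounded by a multiple of
\[
\Big((t-s)^{-\frac d4}+\Theta\,\big\|(t-r)^{-\frac d4}(r-s)^{\frac1{16}-\frac\sigma2}\big\|_{L^q((s,t),dr)}\Big)
[f]_{n,\iota}\lesssim\bar\Theta\,(t-s)^{\frac14-\frac\sigma2}[f]_{n,\iota}\;.
\]
Here we used $q\sigma/2=1$, $qd/4<1$ and $\frac d4=\frac\sigma2-\frac14$.

\smallskip\noindent\textit{Step 2: the mean.}
Since $\mu$ is translation invariant, $\EE_\mu U_{t,s}$ is a Fourier multiplier. Its symbol is
$\mathsf m(\zeta)=\EE_\mu\sca{e_\zeta,U_{t,s}e_\zeta}_{L^2}$, where $e_\zeta$ is the normalised plane wave. We bound
\[
D(\zeta):=\big|\mathsf m(\zeta)-e^{-(t-s)|\zeta|^2}\big|
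\]
in two ways. The norm of $U_{t,s}-P_{t-s}$ on $L^2$ is $O((t-s)^{1/8})$ if $V$ is $(t-s)$-flat, and it is $O(1)$ on
all of $\cA$. The density of $\mu$ with respect to the law of $V_\eps^k$ is at most $2$, so
Proposition~\ref{p:flat} gives
\[
D(\zeta)\lesssim(t-s)^{1/8}\;.
\]
Next, let $r=(s+t)/2$. Since $U_{t,s}=U_{t,r}U_{r,s}$, the Cauchy--Schwarz inequality and the definition of $\Theta$
with $n=0$ give
\[
|\mathsf m(\zeta)|\le\big(\EE_\mu\|U^*_{t,r}e_\zeta\|_{L^2}^2\big)^{1/2}
\big(\EE_\mu\|U_{r,s}e_\zeta\|_{L^2}^2\big)^{1/2}
\lesssim\bar\Theta^2(t-s)^{-\sigma}\sca{\zeta}^{-2\sigma}\;.
\]
The same bound holds for $e^{-(t-s)|\zeta|^2}$, and hence for $D(\zeta)$. The geometric mean of the two bounds is
\[
D(\zeta)\lesssim\bar\Theta\,(t-s)^{\frac1{16}-\frac\sigma2}\sca{\zeta}^{-\sigma}\;.
\]
Thus $\|(\EE_\mu U_{t,s}-P_{t-s})f\|_{-n,\iota}\lesssim\bar\Theta(t-s)^{\frac1{16}-\frac\sigma2}[f]_{n,\iota}$. Together
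with Step~1, this shows that $\Theta\lesssim\bar\Theta$.
\end{proof}

\section{From the torus to the whole space}\label{sec:whole}

Set $m=2N+3$. In the next statement $f$ is deterministic, but $v$ may depend on the noise in any way.

\begin{proposition}\label{p:pair}
Let $\tau\le\tau_0$, $a\le6$, and let $f\in H^{-N-\sigma}$ be supported in $k+Q_a$. Outside an event of probability
$O(\tau^2)$, every backward solution $v$ for the potential $V_\eps$ on $[0,\tau]\times(k+Q_{a+2})$ satisfies
\[
|\sca{f,v(0)}|\le\tau^{-m}[f]_{N,\eps}\|v\|_\infty\;.
\]
\end{proposition}

\begin{proof}
On this cylinder $V_\eps=V^k_\eps$. Let $U$ be the propagator of $V^k_\eps$. We have
$[f]_{N,\iota}\le\tau^{-N}[f]_{N,\eps}$. For $s\le\tau$, Theorem~\ref{th:key} on $[0,s/2]$ and \eqref{e:smooth} on
$[s/2,s]$ give
\[
\EE_\mu\|U_{s,0}f\|_{L^2}\lesssim s^{-(N+\sigma)/2}\tau^{-N}[f]_{N,\eps}\;.
\]
With $n=N+2$, the series in Lemma~\ref{l:expand} therefore has $\mu$-expectation $O(\tau^{-2N-1}[f]_{N,\eps})$. We
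conclude by Markov's inequality, Proposition~\ref{p:flat} and \eqref{e:PA}.
\end{proof}

\begin{proposition}\label{p:global}
Let $f\in H^{-N-\sigma}_{\rm loc}(\R^d)$ and $R\ge R_0$. Outside an event of probability $O(1/R)$,
\[
|\sca{f_k,K_\eps(t,x;0,\cdot)}|\le[f_k]_{N,\eps}\exp\Big(-\frac{|x-k|^2}{4t}+C(R+|k|)^{\nu_0}\Big)
\]
for all $k\in\Z^d$, $t\in[t_0,\bar T]$ and $|x|\le R$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:pair} to each $f_k$, with $\tau=(R+|k|)^{-2}$ and $v(s,y)=K_\eps(t,x;s,y)$. Since $d\le3$, the
exceptional probabilities sum to $O(1/R)$. By Proposition~\ref{p:flat} we may also assume that $V_\eps$ is
$R^{-2}$-flat. It remains to bound $\|v\|_\infty$ by \eqref{e:upper} with $\lambda=(x-k)/2t$.
\end{proof}

If $u_0\in\cX^M_T$ and $N\ge M$, then $[\chi_ku_0]_{N,\eps}\lesssim\eps^{-N}\|\chi_ku_0\|_{H^{-M}}$. Letting $R\to\infty$
in Proposition~\ref{p:global}, we see that \eqref{e:series} converges almost surely, absolutely and locally uniformly on
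$(0,T)\times\R^d$, as announced.

\section{Shifts of the noise}\label{sec:shift}

The second part of Theorem~\ref{th:main} rests on the following result. In this section, constants may also depend on
the initial condition.

\begin{proposition}\label{p:shift}
Let $u_0=f\in\cX^M_T\setminus\cX^\sigma_T$. There are $\eps_n\to0$, times $t_n$ in a compact subset of $(0,T)$, and
deterministic functions $h_n$ of the same variables as $\xi$, with $\|h_n\|_{L^2}\le1$, such that the following holds.
Write $F_n(\xi)=u_{\eps_n}(t_n,0)$. Then for every $\theta\in[-1,1]\setminus\{0\}$,
\[
|F_n(\xi+\theta h_n)-F_n(\xi)|\to\infty\qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
We may assume that $M\ge2$ is an even integer, and we take $N=M+2$. Fix $\nu\in(\nu_0,2)$. We drop the index $n$ from
the notation, and all statements are meant for $n$ large.

\medskip\noindent\textit{Step 1: choice of the scale, the location and the time.}
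Since $f\notin\cX^\sigma_T$, there is $A>1/(4T)$ such that
\[
\sup_ke^{-\varphi(k)}\|f_k\|_{H^{-\sigma}}=\infty\;,\qquad\text{where }\varphi(k)=A|k|^2+\sca{k}^\nu\;.
\]
On the other hand, $\|f_k\|_{H^{-M}}\lesssim e^{A_0|k|^2}$ for some $A_0<A$. Fix $c_0\in(0,1]$ such that
$|\hat\rho|\ge\frac12$ on the ball of radius $2c_0$, and set
\[
b(k,\eps)=\Big(\sum_{|\zeta|\le c_0/\eps}\sca{\zeta}^{-2\sigma}|\hat f_k(\zeta)|^2\Big)^{1/2}\;,\qquad
\Phi(\eps)=\max_ke^{-\varphi(k)}b(k,\eps)\;.
\]
As $b(k,\eps)\lesssim\eps^{-M}\|f_k\|_{H^{-M}}$, the maximum is attained and $\Phi(\eps)\lesssim\eps^{-M}$. Moreover
$\Phi(\eps)\to\infty$ as $\eps\to0$. Let $\eps=2^{-i}$, where $i$ maximises $2^{-i(M+1)}\Phi(2^{-i})$ over $i\ge n$. Let
$k$ be a maximiser for $\Phi:=\Phi(\eps)$, and put $b=b(k,\eps)=\Phi e^{\varphi(k)}$. By construction
$\Phi(2^{-l}\eps)\le2^{l(M+1)}\Phi$ for $l\ge0$, so that
\begin{equation}\label{e:doubling}
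[f_j]_{N,\eps}\lesssim\sum_{l\ge0}2^{-lN}b(j,2^{-l}\eps)\lesssim\Phi e^{\varphi(j)}\;,\qquad j\in\Z^d\;.
\end{equation}
Define $R$, $t$ and $S$ by
\[
R^2=\log\Phi+|k|^2\;,\qquad\frac1{4t}=A+\frac12\sca{k}^{\nu-2}\;,\qquad S=e^{-|k|^2/4t}\;.
\]
Then $R\to\infty$ and $t\in[\frac1{4A+2},\frac1{4A}]\subset(0,T)$. We choose $t_0$ and $\bar T$ accordingly. We also have
\begin{equation}\label{e:Sb}
Sb\ge\Phi e^{\sca{k}^\nu/2}\ge e^{cR^\nu}\;.
\end{equation}
Let $g=\sum_{|j-k|_\infty\le5}f_j$. It is supported in $k+Q_6$, and $\chi_kg=f_k$. Since $A_0<A$, there is $c_1>0$ such
that, with $\eta=e^{-c_1R^2}$,
\begin{equation}\label{e:g}
\|g\|_{H^{-M}}+\|f_k\|_{H^{-M}}\lesssim\eta^{80M}b\;,\qquad\eps\lesssim\eta^{80}\;,\qquad[g]_{N,\eps}\le e^{CR}b\;.
\end{equation}
The second bound follows from the first and from $b\lesssim\eps^{-M}\|f_k\|_{H^{-M}}$. The third follows from
\eqref{e:doubling}. Finally we set $\tau=\eta^{1/(8m)}$, so that $\eps\le\tau\le R^{-2}$.

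We call a quantity \emph{negligible} if its modulus is at most $\eta^{c}e^{CR^\nu}Sb$ for some $c,C>0$. Since $\nu<2$,
such a quantity is $o(e^{-C'R^{\nu_0}}Sb)$ for every $C'$.

\medskip\noindent\textit{Step 2: choice of the shift.}
For a distribution $\phi$ on $\T$, define $Y\phi\in\cH$ by
\[
\sca{Y\phi,h}_\cH=\int_0^\tau\sca{P_s\phi,h_\eps(s)}\,ds\;,\qquad h\in\cH\;.
\]
The operator $Y$ is a Fourier multiplier in space. For (PAM) its symbol is
$\mathsf y(\zeta)=\hat\rho(\eps\zeta)\int_0^\tau e^{-s|\zeta|^2}ds$. For (SHE), $\mathsf y(\zeta)$ is the element of $L^2(\R)$
with Fourier transform
$\omega\mapsto\hat\rho(-\eps^2\omega,\eps\zeta)\int_0^\tau e^{-s(|\zeta|^2+i\omega)}ds$. In both cases, for $\zeta\in\R^d$,
\[
|\mathsf y(\zeta)|+\tau^{-1/2}|\nabla\mathsf y(\zeta)|\lesssim\sca{\zeta}^{-\sigma}\sca{\eps\zeta}^{-N}\;,\qquad
|\mathsf y(\zeta)|\gtrsim\sca{\zeta}^{-\sigma}\ \text{ if }\tau^{-1/2}\le|\zeta|\le c_0/\eps\;.
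\]
The gradient bound uses $\eps\le\sqrt\tau$ and $|\nabla_\zeta e^{-s|\zeta|^2}|\lesssim\sqrt s\,e^{-s|\zeta|^2/2}$. For (SHE),
the lower bound is obtained by restricting to $|\omega|\le|\zeta|^2$.

By \eqref{e:g}, the frequencies $|\zeta|\le\tau^{-1/2}$ contribute $O(\tau^{-M/2}\eta^{80M}b)=o(b)$ to $b$. Hence
$\|Yf_k\|_\cH\gtrsim b$. Up to normalisation, the Fourier coefficients of $\chi_kYg-Y(\chi_kg)$ are
$\sum_{\zeta'}\hat\chi_k(\zeta-\zeta')(\mathsf y(\zeta')-\mathsf y(\zeta))\hat g(\zeta')$. The inequalities of Peetre and Young
then give
\[
\|\chi_kYg-Yf_k\|_\cH\lesssim\sqrt\tau\,[g]_{N,\eps}=o(b)\;.
\]
We conclude that $\|\chi_kYg\|_\cH\gtrsim b$, and we set
\[
h=\frac{\chi_k^2\,Yg}{\|\chi_kYg\|_\cH}\;.
\]
We view $h$ as a smooth compactly supported function on the whole space, with spatial support in $k+Q_1$. Then
$\|h\|_{L^2}\le1$, and $h_\eps$ has spatial support in $k+Q_2$. By \eqref{e:g}, the $H^{-M}$ norm of $h$ is
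$O(\eta^{80M})$; for (SHE) this norm is taken in $L^2$ with respect to time. The smoothness of $\rho$ and interpolation
between $H^{-M}$ and $L^2$ give, respectively,
\begin{equation}\label{e:h}
\|h_\eps\|_{L^{q'}([0,\bar T],H^N_\eps)}\lesssim1\;,\qquad
\|h_\eps\|_{L^{q'}([0,\bar T],H^{-1/16})}\lesssim\eta^5\;.
\end{equation}

\medskip\noindent\textit{Step 3: a good event.}
For $|\theta|\le1$ and every measurable set $B$, the Cameron--Martin theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:CM}
\PP(\xi+\theta h\in B)^2\le e\,\PP(\xi\in B)\;.
\end{equation}
Let $U$ be the propagator of $V^k_\eps$. The following properties hold with probability tending to one, and we assume them
from now on.
\begin{enumerate}
\item[(a)] The potentials $V_\eps$ and $V^k_\eps$, built either from $\xi$ or from $\xi+\theta h$, are $R^{-2}$-flat. The
periodic ones satisfy \eqref{A2} with $\iota=\eps$.
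\item[(b)] The conclusion of Proposition~\ref{p:pair} holds for $g$ with time $\tau$, and for every $f_j$ with time
$(R+|j|)^{-2}$.
\item[(c)] The function $s\mapsto(U_{s,0}-P_s)g$ has norm at most $\tau^{1/32}[g]_{N,\eps}$ in $L^q([0,\tau],H^{-N}_\eps)$.
\end{enumerate}
Property (a) follows from Proposition~\ref{p:flat}, \eqref{e:PA} and \eqref{e:CM}. Property (b) is a union bound. For (c), the
$\mu$-expectation of the norm is $O(\tau^{1/16}[g]_{N,\eps})$ by Theorem~\ref{th:key}.

\medskip\noindent\textit{Step 4: reduction to short times near $k$.}
Let $v(s,y)=K^{V_\eps+\theta h_\eps}(t,0;s,y)$ and $w(s,y)=v(s,y)-K_\eps(t,0;s,y)$. Then
\[
F(\xi+\theta h)-F(\xi)=\sum_j\sca{f_j,w(0)}\;,\qquad
w(r,y)=\theta\int_r^t\!\int h_\eps(s,z)\,v(s,z)\,K_\eps(s,z;r,y)\,dz\,ds\;.
\]
We claim that for $r\in[0,t/2]$ and $y\in\R^d$,
\begin{equation}\label{e:w}
|w(r,y)|\lesssim\eta^{1/4}\Psi(y)\;,\qquad\Psi(y)=\exp\Big(-\frac{|y|^2}{4t}+C(R+|y|)^{\nu_0}\Big)\;.
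\end{equation}
Apply \eqref{e:upper} to both kernels with the same tilt $\lambda=-y/2t$. For $r<s_2\le s_1<t$ and $z_1,z_2\in k+Q_4$, this gives
\begin{equation}\label{e:prod}
v(s_1,z_1)K_\eps(s_2,z_2;r,y)\le\frac{\Psi(y)}{(\sqrt{t-s_1}+|z_1|)^{d}\,(\sqrt{s_2-r}+|z_2-y|)^{d}}\;.
\end{equation}
If $s$ is at distance $\delta\le2\eta$ from $r$ or from $t$, then $v(s,\cdot)K_\eps(s,\cdot\,;r,y)$ has norm
$O(\delta^{-d/4}\Psi(y))$ in $L^2(k+Q_4)$. By \eqref{e:h} and H\"older's inequality, these times contribute
$O(\eta^{1/4}\Psi(y))$. For the other times, apply \eqref{e:holder} to $v$ on $[s,s+\eta]\times(k+Q_4)$, and its forward version
to $K_\eps$ on $[s-\eta,s]\times(k+Q_4)$. With \eqref{e:prod}, this shows that the product has norm $O(\eta^{-4}\Psi(y))$ in
$C^{1/8}(k+Q_3)$. As $C^{1/8}\subset H^{1/16}$ locally, these times contribute $O(\eta\Psi(y))$ by \eqref{e:h}. This proves
\eqref{e:w}.

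If $|j-k|_\infty\ge6$, then $h_\eps$ vanishes on $j+Q_3$, so that $w$ is a backward solution for $V_\eps$ there. By (b),
\eqref{e:doubling}, \eqref{e:w} and the definition of $t$,
\[
\sum_{|j-k|_\infty\ge6}|\sca{f_j,w(0)}|\lesssim\eta^{1/4}\Phi\sum_j
\exp\Big(\sca{j}^\nu-\tfrac12\sca{k}^{\nu-2}|j|^2+C(R+|j|)^{\nu_0}\Big)\le\eta^{1/4}e^{CR^\nu}\Phi\;.
\]
For the last inequality, note that $\sca{k}\le2R$. The negative term therefore dominates as soon as $|j|$ exceeds a large multiple
of $R$. Since $\Phi\le Sb$, this sum is negligible.

It remains to study $\sca{g,w(0)}$. We write $\bar S$ for any quantity of the form $e^{CR^{\nu_0}}S$. By \eqref{e:upper},
$v\le\bar S$ on $[0,t/2]\times(k+Q_4)$. On $\T$, define
\[
\tilde w(r)=\theta\int_r^\tau U^*_{s,r}\big[h_\eps(s)v(s)\big]\,ds\;,\qquad r\in[0,\tau]\;.
\]
By \eqref{e:flat}, the kernel of $U_{s,r}$ on $\T$ is $O((\sqrt{s-r}+\operatorname{dist}(z,y))^{-d})$. The proof of \eqref{e:w} thus
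gives $|\tilde w|\le\eta^{1/4}\bar S$. The function $w-\tilde w$ is a backward solution for $V_\eps$ on $[0,\tau]\times(k+Q_8)$. By (b),
\[
|\sca{g,w(0)-\tilde w(0)}|\le\tau^{-m}\eta^{1/4}\bar S\,[g]_{N,\eps}=\eta^{1/8}\bar S\,[g]_{N,\eps}\;,
\]
which is negligible by \eqref{e:g}. Up to negligible terms, $F(\xi+\theta h)-F(\xi)$ is therefore equal to
\begin{equation}\label{e:main}
\sca{g,\tilde w(0)}=\theta\int_0^\tau\sca{U_{s,0}g,h_\eps(s)v(s)}\,ds\;.
\end{equation}

\medskip\noindent\textit{Step 5: the leading term.}
Let $s\le\tau$. By \eqref{A2} and interior parabolic regularity at scale $\eps$, we have
$\|v(s)\|_{C^{N+1}_\eps(k+Q_3)}\le\bar S$. By \eqref{e:holder} on $[0,R^{-2}]\times(k+Q_4)$,
\[
|v(s,y)-v(0,y')|\le\bar S\big(\sqrt s+|y-y'|\big)^{1/8}\;,\qquad y,y'\in k+Q_3\;.
\]
We interpolate between these two bounds on cubes of side $\eps$. With $\alpha=1/(16(N+1))$, we obtain
\begin{equation}\label{e:freeze}
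\|v(s)-v(0)\|_{C^N_\eps(k+Q_3)}\le s^\alpha\bar S\;,\qquad
\sup_{z\in k+Q_1}\|v(0,\cdot)-v(0,z)\|_{C^N_\eps(z+Q_\eps)}\le\eps^\alpha\bar S\;.
\end{equation}
We now make three replacements in \eqref{e:main}.
\begin{enumerate}
\item Replace $U_{s,0}g$ by $P_sg$. By (c) and \eqref{e:h}, the error is at most $\tau^{1/32}\bar S[g]_{N,\eps}$.
\item Replace $v(s)$ by $v(0)$. By \eqref{e:freeze} and \eqref{e:h}, the error is at most
$\|s^{\alpha-\sigma/2}\|_{L^q(0,\tau)}\bar S[g]_{N,\eps}\lesssim\tau^\alpha\bar S[g]_{N,\eps}$.
\item Replace $v(0)h_\eps$ by $\rho_\eps*(v(0)h)$. The difference is obtained by integrating $h$ against the kernel of $\rho_\eps$
multiplied by $v(0,y)-v(0,z)$. By \eqref{e:freeze} and Young's inequality, its norm in $L^{q'}([0,\tau],H^N_\eps)$ is at most
$\eps^\alpha\bar S$. For (PAM) it does not depend on time. By \eqref{e:heat}, the error is at most $\eps^\alpha\bar S[g]_{N,\eps}$.
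\end{enumerate}
All three errors are negligible by \eqref{e:g}. We are left with $\theta\sca{Yg,v(0)h}_\cH$. By the definition of $h$ and the lower
bound \eqref{e:lower},
\[
\sca{Yg,v(0)h}_\cH=\frac{\int v(0)\,|\chi_kYg|^2}{\|\chi_kYg\|_\cH}
\ge\|\chi_kYg\|_\cH\inf_{k+Q_1}v(0)\ge e^{-CR^{\nu_0}}Sb\;.
\]
This dominates all negligible terms. It tends to infinity by \eqref{e:Sb}, since $\nu>\nu_0$.
\end{proof}

\section{Convergence and divergence}\label{sec:final}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textit{Convergence.} Let $\mathcal K\subset(0,T)\times\R^d$ be compact, let $t_1$ be its largest time, and fix
$A\in(\frac1{4T},\frac1{4t_1})$. We sum the bound of Proposition~\ref{p:global}, with $N=0$, over $k$. For every large $R$ this gives
a constant $C(R)$ such that
\begin{equation}\label{e:equi}
\sup_{\eps\in(0,1]}\PP\Big(\sup_{\mathcal K}|u_\eps|>C(R)\tn{u_0}_{\sigma,A}\Big)\lesssim\frac1R\;,
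\end{equation}
uniformly over $u_0\in\cX^\sigma_T$. In other words, the linear maps $u_0\mapsto u_\eps$ are equicontinuous for convergence in
probability. Truncation and mollification show that $C_c^\infty$ is dense in $\cX^\sigma_T$. On this subspace, $u_\eps$ converges to
a limit that does not depend on $\rho$, by \cite[Thm~1.1]{HL18}. It follows that $u_\eps$ is Cauchy in probability for every
$u_0\in\cX^\sigma_T$. The limit also satisfies \eqref{e:equi}. It is therefore continuous in $u_0$, and by density it does not depend
on $\rho$.

\smallskip\noindent\textit{The It\^o equation.} Consider (SHE) with $u_0=f\in C_c^\infty$, so that $u$ is the It\^o solution. Iterating
the It\^o isometry and using $P_t(x)^2=(8\pi t)^{-1/2}P_{t/2}(x)$, we get
\[
\EE\,u(t,x)^2\lesssim I(f;t,x)^2:=P_tf(x)^2+\int_0^t\!\int P_{t-s}(x-y)^2\,P_sf(y)^2\,dy\,ds\;.
\]
Splitting the integral at $t/2$ shows that $I(f;t,x)\le C(t)\|f\|_{H^{-1}}$. Moreover, for $\lambda\in\R$,
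\[
I(f;t,x)=e^{t\lambda^2-\lambda x}\,I(e^{\lambda\cdot}f;t,x-2t\lambda)\;.
\]
Taking $\lambda=(x-k)/2t$ gives $I(f_k;t,x)\le C(t)\exp(-\frac{|x-k|^2}{4t}+\frac{|x-k|}t)\|f_k\|_{H^{-1}}$. For $t<T$, the maps
$f\mapsto P_tf(x)$ and $f\mapsto u(t,x)\in L^2(\PP)$ are thus continuous for the topology of $\cX^1_T$. By the It\^o isometry, the identity
\[
u(t,x)=P_tu_0(x)+\int_0^t\!\int P_{t-s}(x-y)\,u(s,y)\,\xi(ds,dy)
\]
extends by density to all $u_0\in\cX^1_T$.

\smallskip\noindent\textit{Divergence.} Let $u_0\in\cX^M_T\setminus\cX^\sigma_T$, and take $F_n$ and $h_n$ from
Proposition~\ref{p:shift}. Fix $\Lambda>0$ and set $B^n_\theta=\{|F_n(\xi+\theta h_n)|\le\Lambda\}$. For distinct
$\theta,\theta'\in[0,1]$, the bound \eqref{e:CM} and Proposition~\ref{p:shift} give
\[
\PP(B^n_\theta\cap B^n_{\theta'})^2\le e\,\PP(B^n_0\cap B^n_{\theta'-\theta})\to0\;,\qquad
\PP(B^n_0)^2\le e\,\PP(B^n_\theta)\;.
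\]
If we take $l$ distinct values of $\theta$, the corresponding events are asymptotically disjoint. Hence
$\limsup_n\PP(B^n_0)^2\le e/l$. Since $l$ and $\Lambda$ are arbitrary, $|F_n(\xi)|\to\infty$ in probability.
\end{proof}

\end{document}
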